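\documentclass[preprint,aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Closed-Form Power Spectrum of the Heat Transport\\
in Rayleigh-B\'enard Convection near Onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional Boussinesq equations are proved to have open sets of solutions whose heat transport has a $\nu^{-4}$ power spectrum over any prescribed number of decades. The prefactor and the crossover to exponential decay are obtained in closed form. The result holds in suitable rectangular cells, for stress-free isothermal plates at every Prandtl number and for no-slip, poorly conducting plates at low Prandtl number. The exponent arises because a mean flow rapidly converts one pattern into another while conserving the heat current, so that only the slope of the signal jumps.
\end{abstract}

\maketitle

Cryogenic measurements on low Prandtl number convection found time-dependent heat transport close to onset, with a power spectrum falling as the fourth power of the frequency $\nu$~\cite{ahlers}. Smooth deterministic dynamics should instead give an exponential tail~\cite{frisch,bcfm}, and the data were first modeled by adding noise~\cite{greenside}. Paul, Cross, Fischer, and Greenside~\cite{paul} reconciled the two by simulation. They found a $\nu^{-4}$ range followed by exponential decay, and they traced the power law to kinks in the Nusselt number at defect events. Exponential tails have since been tied to pulse shapes in other systems~\cite{maggs}, but we know of no derivation of the power law from the fluid equations. It has remained unclear why an event gives a kink and not a jump (which would produce $\nu^{-2}$), whether the power-law range can be wide, and what function joins it to the tail.

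Here we settle these questions analytically, for the untruncated equations, in two families of cells. Their boundary conditions differ from those of the cylinder in Ref.~\cite{paul}. The physical ingredient is the mean flow behind the skewed-varicose instability~\cite{siggia,bolton}. Mean flows are known to drive cycles and bursts in reduced models of convection~\cite{busse,hughes,winchester}. We construct a cycle that can be controlled rigorously and calculate its spectrum.

In units of the layer depth and the vertical thermal diffusion time, the velocity $\vec u=(u_x,u_y,w)$ and the deviation $\theta$ from the conduction profile obey
\begin{align*}
\sigma^{-1}(\partial_t+\vec u\cdot\nabla)\vec u&=-\nabla p+R\theta\hat z+\nabla^2\vec u,\\
(\partial_t+\vec u\cdot\nabla)\theta&=w+\nabla^2\theta,\qquad \nabla\cdot\vec u=0,
\end{align*}
for $0<z<1$, with Prandtl number $\sigma$ and Rayleigh number $R$. Both cells have stress-free insulating sidewalls at $x=0,\pi/q$. The \emph{free cell} has stress-free isothermal plates, period $2\pi/l$ in $y$, and no net momentum along $y$. The \emph{rigid cell} is closed by two more such sidewalls at $y=0,\pi/l$. Its plates are no-slip, with $\partial_n\theta+\mathrm{Bi}\,\theta=0$ for a small Biot number $\mathrm{Bi}>0$. We write $\epsilon=(R-R_c)/R_c$, where $R_c$ is the threshold of the cell.

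The signal is $N(t)=1+\langle w\theta\rangle$, the brackets denoting a volume average. As in Ref.~\cite{paul}, we average windowed spectra. Let $h$ be the Hann window on $[0,1]$, with $\int h^2=1$. For a window length $1/\lambda$ and $\omega=2\pi\nu$, put
\[
\hat N(t_0,\omega)=\int\lambda^{1/2}h(\lambda(t-t_0))\,[N(t)-\bar N]\,e^{-i\omega t}dt ,
\]
where $\bar N$ is the mean over the window. Then $P(\omega)$ is the long-time average of $|\hat N|^2$ over $t_0$. Our estimates hold for both the upper and the lower limit of this average.

\medskip
\noindent\textbf{Theorem.} \emph{Consider the free cell at any given $\sigma>0$, or the rigid cell. There are constants $\chi$ and $C$ with the following property. Given $M>1$ and $0<\eta<1$, one can choose $q$ and $l$ (and small $\sigma$ and $\mathrm{Bi}$ for the rigid cell), a Rayleigh number with $0<\epsilon<\eta$, and rates $\lambda$ and $\Omega\ge M\lambda$, such that all solutions from a nonempty $H^1$-open set of initial data remain smooth and satisfy
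\begin{equation}
P(\omega)=\frac{S^2}{t_p\,\omega^4}\,\Psi\!\left(\frac{\omega}{\Omega}\right)(1+E),\qquad
\Psi(u)=(1+\chi^2u^2)\left(\frac{\pi u}{\sinh\pi u}\right)^2,
\label{main}
\end{equation}
with $|E|\le\eta+C\lambda/\omega$ for $\lambda\le\omega\le M\Omega$. The open set contains a periodic orbit, and the conclusion persists for nearby parameter values.}
\medskip

Here $t_p$ is the time between events, $S\ne0$ is the jump of $dN/dt$ across an event, and $1/\Omega$ sets its duration. These constants are given in Eq.~(\ref{constants}). Since $\Psi(0)=1$ and $M$ is arbitrary, Eq.~(\ref{main}) covers arbitrarily many decades of the power law and of the exponential falloff. To prove it we reduce the equations to three modes, compute the couplings in each cell, construct a trapping region, and take the Fourier transform.

Write the equations as $\partial_tv=Lv+B(v,v)$, with $v=(\vec u,\theta)$. In the inner product $(v,\tilde v)=\langle\vec u\cdot\tilde{\vec u}/(\sigma R)+\theta\tilde\theta\rangle$, the operator $L$ is self-adjoint with compact resolvent, and advection satisfies $(\tilde v,B(v,\tilde v))=0$. Reflection in the sidewalls makes both problems horizontally periodic. A convective mode therefore has a planform $f(x,y)$ of definite wave number $k$, and it becomes unstable on a marginal curve $R_0(k)$. For a large even integer $m$ we select
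\[
\begin{array}{l|cccc}
 & f_1 & f_2 & f_3 & l\\ \hline
\text{free}\ & \ 2\cos mqx\,\cos ly\ & \ 2\cos(m-1)qx\,\sin ly\ & \ \sqrt2\cos 2mqx\ & \ \sqrt3\,mq\\
\text{rigid}\ & \sqrt2\cos ly & \sqrt2\cos(m-1)qx & \sqrt2\cos mqx & mq
\end{array}
\]
In both cells $k_1=k_3\equiv k_+$ and $k_2\equiv k_-$, with $k_+^2-k_-^2=(2m-1)q^2$. The only other admissible planforms with $k_-\le k\le k_+$ are the $y$ translates of $f_1$ and $f_2$ in the free cell. (For that cell, note that $(2m-1)q<k_-$ and $2l>k_+$.) We exclude the translates for now by imposing symmetry under $(x,y)\to(\pi/q-x,-y)$, and we restore them below.

We shall tune each cell so that $R=R_0(k_+)=R_0(k_-)$, with $R_0'(k_-)<0<R_0'(k_+)$ and all other modes damped. The three growth rates $\Lambda_j$ are then independent functions of $(R,q,l)$. Indeed, a nonzero variation that kept all three modes marginal would preserve $k_1=k_3$ to first order. It would then move $k_2$ and $k_3$ in the same direction, which the opposite slopes forbid.

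Near this triple point the center manifold theorem applies~\cite{henry}. It gives a locally invariant manifold, of any finite smoothness, that is tangent to the normalized modes $e_j$ and respects the symmetries. A neighborhood is continuously foliated so that each solution converges exponentially to one on the manifold, provided the latter stays small. Reflections, including that in the midplane, and the half-period shift in the free cell reverse the signs of the amplitudes $A_j$ independently. Hence
\begin{equation}
\frac{dA_j}{dt}=A_j\Big[\Lambda_j-\sum_kG_{jk}A_k^2+O(|A|^4+|\Lambda||A|^2)\Big],\qquad
N-1=\sum_jc_jA_j^2+O(|A|^4),
\end{equation}
where $c_j=\langle w_j\theta_j\rangle$. With $v_1=\sum A_je_j$ and $v_2=-L^{-1}B(v_1,v_1)$, the cubic term is $(e_j,B(v_1,v_2)+B(v_2,v_1))$. Multiplying by $A_j$ and summing gives
\begin{equation}
\sum_{j,k}G_{jk}A_j^2A_k^2=-(v_2,Lv_2).
\label{energy}
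\end{equation}

Set $2\Lambda_j=\lambda\mu_j$, $\tau=\lambda t$, and $n_j=c_jA_j^2/\mathcal N$, where $\mathcal N=\lambda c_3/(2G_{33})$. With a dot for $d/d\tau$ and $n=n_1+n_2+n_3$,
\begin{equation}
\dot n_j=n_j\Big[\mu_j-\sum_kg_{jk}n_k+O(\lambda)\Big],\qquad N-1=\mathcal N\,[n+O(\lambda)],
\label{LV}
\end{equation}
where $g_{jk}=c_3G_{jk}/(c_kG_{33})$. We claim that in both cells, as $m\to\infty$,
\begin{equation}
g=\begin{pmatrix}\alpha&K+2\alpha+\gamma&\beta_1\\-K&\alpha&\beta_2\\ \beta_1&\beta_2&1\end{pmatrix}+o(1),\qquad K\to\infty,
\label{g}
\end{equation}
with constants $\alpha>0$, $\beta_2\ge\beta_1>0$, and $\gamma$. The large part of $g$ is antisymmetric and so conserves $n$. This is what rules out a jump in $N$.

In the free cell $R_0=d^3/k^2$, with $d=\pi^2+k^2$. This curve has a single minimum, and $k_-/k_+$ depends only on $m$, so one value of $q$ gives the triple point. As $m\to\infty$, $k_\pm^2\to\pi^2/2$ and $q=O(1/m)$. The modes are
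\[
\theta_j=\kappa f_j\sin\pi z,\qquad w_j=d_j\theta_j,\qquad \vec u_{\perp j}=U_j\nabla f_j\cos\pi z,
\]
with $\kappa^2=2\sigma/(1+\sigma)$ and $U_j=\pi\kappa d_j/k_j^2$. Thus $c_j=\kappa^2d_j/2$.

A unit roll $e$ of any orientation has $B(e,e)=(0,-\pi\kappa^2d\sin2\pi z)$, which gives $G_{33}=\kappa^4d_3^2/8$. For two rolls at $60^\circ$ the cross couplings are equal by mirror symmetry, say to $\beta G_{33}$. Such a pair also forces nonzero horizontal harmonics in $v_2$, so Eq.~(\ref{energy}) yields $\beta>1$, as in Ref.~\cite{slb}. This holds at $k^2=\pi^2/2$ as well. Mode 1 consists of two rolls of amplitude $A_1/\sqrt2$ at $\pm60^\circ$ to mode 3. Therefore $g_{11}=(1+\beta)/2$ and $g_{13}=g_{31}=\beta$.

Each $G_{jk}$ is a finite sum over the Fourier components of $v_2$, whose vertical wave number is $2\pi$ or $0$. In the first case $L^{-1}$ is continuous in the horizontal wave vector, even at zero. In the second case the component is a horizontal flow damped at the rate $\sigma k^2$. The only forced flow of this kind whose wave vector tends to zero is $V\cos qx\,\hat y$, driven by modes 1 and 2 together. All other terms converge as $m\to\infty$. In particular, $g_{22},g_{23},g_{32}$ have the same limits as $g_{11},g_{13},g_{31}$.

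The average of $u_xu_y$ over $y$ and $z$ contains the term $-\frac12(2m-1)qlU_1U_2A_1A_2\sin qx$. Balancing its divergence against viscosity gives
\[
V=(2m-1)\,lU_1U_2A_1A_2/(2\sigma).
\]
Advection by this flow adds $-lVA_2/2$ to $dA_1/dt$ and $lVA_1/2$ to $dA_2/dt$, with relative corrections $O(q)$. Its contribution to Eq.~(\ref{energy}) is $q^2V^2/(2R)$, which converges. Thus $G_{12}+G_{21}$ and $G_{12}/m$ converge. Since $m(c_1-c_2)$ converges, so does $g_{12}+g_{21}$. Inserting $l^2\to3\pi^2/8$ and $U_j\to3\pi\kappa$ proves Eq.~(\ref{g}), with
\begin{equation}
K\simeq\frac{3(1+\sigma)}{\sigma^2}\,m,\qquad \beta_1=\beta_2=\beta>1,\qquad\alpha=\frac{1+\beta}2 .
\label{free}
\end{equation}

In the rigid cell we let $q\to0$ at fixed $m$ and $\sigma$. The marginal curve is given by
\[
\frac1{R_0}=\max_{w\in H_0^2(0,1)}\frac{k^2\int w\,(k^2-\partial_z^2)^{-1}w\,dz}{\|w''\|^2+2k^2\|w'\|^2+k^4\|w\|^2},
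\]
where the inverse carries the thermal boundary condition. It increases with $\mathrm{Bi}$. At $\mathrm{Bi}=0$, split off the mean $\bar w$ and use $\bar w^2\le\|w''\|^2/720$ and $\|w-\bar w\|\le\|w'\|/(2\pi)$. The numerator is then at most $\|w''\|^2/720+k^2\|w'\|^2/(4\pi^4)$. Because $4\pi^4>360$, we have $R_0>720$ for $k>0$, and $R_0$ has a positive derivative in $k^2$ at $k=0$. Also $R_0\ge k^4$. It follows that $R_0-720$ is at least a positive multiple of $\min(k^2,1)$, for every $\mathrm{Bi}\ge0$.

The lowest eigenvalue of $-\partial_z^2$ is $2\,\mathrm{Bi}+O(\mathrm{Bi}^2)$. The quotient is therefore analytic in $k^2$ and $\mathrm{Bi}/k^2$ near zero, where its maximum is simple and is attained at $W=30z^2(1-z)^2$. For $k$ comparable to $q$ and $\mathrm{Bi}=O(q^4)$, this gives the differentiable expansion
\[
R_0=720\,[1+c_0k^2+2\,\mathrm{Bi}/k^2+O(q^4)],\qquad c_0>0 .
\]
The implicit function theorem provides the triple point at $\mathrm{Bi}\simeq c_0k_+^2k_-^2/2$. The expansion and the preceding lower bound show that all other modes are damped.

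The couplings follow from the long-wave expansion of Refs.~\cite{chapman,pismen}, which we repeat with its error terms. With $f=\sum A_jf_j$, the field $v_1$ has $\theta=f$, $w=-W\nabla^2f$, and $\vec u_\perp=W'\nabla f$, up to relative errors $O(q^2)$. Thus $c_j\simeq k_j^2$. In $v_2$ the temperature is odd about the midplane, and on odd functions $\partial_z^2$ is invertible uniformly as $\mathrm{Bi}\to0$. Its vertical velocity is then $O(q^4)$, and the associated horizontal velocity is $O(q^3)$ with zero vertical mean. Its temperature $\Theta$ and solenoidal horizontal velocity $\vec U$ satisfy
\[
\partial_z\Theta=W|\nabla f|^2+O(q^4),\qquad
\partial_z^2\vec U=-\sigma^{-1}WW''\,\Pi(\nabla^2f\,\nabla f)+O(q^5),
\]
where $\Pi$ removes horizontal gradients. Using $\int W^2dz=10/7$ and $\frac12\int z(1-z)WW''dz=-15/7$, the cubic term in $dA_j/dt$ is
\[
-\frac{10}7\big\langle|\nabla f|^2\,\nabla f\cdot\nabla f_j\big\rangle
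+\frac{15}{7\sigma}\big\langle f_j\,\Pi(\nabla^2f\,\nabla f)\cdot\nabla f\big\rangle+O(q^6).
\]
The velocity part of the inner product enters only the remainder. For our planforms $\Pi(\nabla^2f\,\nabla f)=-(k_+^2-k_-^2)A_1A_2\,\Pi(f_1\nabla f_2)$, and $\Pi(f_1\nabla f_2)$ has mean square $k_+^2k_-^2/(k_+^2+k_-^2)$. Evaluating the averages gives
\[
g_{jk}=\frac{k_j^2}{k_+^2}
\begin{pmatrix}1&\frac23+K_0&\frac23\\ \frac23-K_0&1&2\\ \frac23&2&1\end{pmatrix}_{jk}+O(q^2),\qquad
K_0=\frac{k_+^2-k_-^2}{\sigma(k_+^2+k_-^2)} .
\]
Now take $\sigma=m^{-3/2}$, and for each $m$ take $q$ so small that the remainder is below $1/m$. Then $K_0\simeq m^{1/2}$ and $(1-k_-^2/k_+^2)K_0\to0$. This proves Eq.~(\ref{g}), with
\begin{equation}
K\simeq\sigma^{-1/3},\qquad\alpha=1,\qquad\beta_1=\tfrac23,\qquad\beta_2=2,\qquad\gamma=-\tfrac23 .
\label{rigid}
\end{equation}

We turn to the time series, dropping the $O(\lambda)$ terms in Eq.~(\ref{LV}) until the end of the proof. Choose $\mu_3=1$, $\mu_2=-\frac12$, and $\mu_1=\beta_1+a$ with $a>0$, and put $b=\beta_2+\frac12$. Define
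\[
s=n_1+n_2,\qquad r=n_3,\qquad \xi=\ln(n_2/n_1),\qquad\phi=n_2/s=(1+e^{-\xi})^{-1}.
\]
Then
\begin{align}
\dot s&=s\,[(1-\phi)(\mu_1-\beta_1r)+\phi(\mu_2-\beta_2r)-\alpha s-\gamma s\phi(1-\phi)],\nonumber\\
\dot r&=r\,[1-r-(1-\phi)\beta_1s-\phi\beta_2s],\label{sys}\\
\dot\xi&=[K+O(1)]\,s-a-b+(\beta_1-\beta_2)(r-1).\nonumber
\end{align}
We have suppressed the $o(1)$ corrections to the coefficients, which leave $\dot s=\dot r=0$ at $(s,r)=(0,1)$. The sign of $\xi$ switches between two planar flows, flow 1 at $\phi=0$ and flow 2 at $\phi=1$. Both are competitive, so they preserve the ordering ``larger $s$ and smaller $r$''~\cite{smith}.

For flow 1 the roll state $(0,1)$ is a saddle with unstable eigenvalue $a$. Along its unstable manifold $s$ strictly increases, $r$ strictly decreases, and $s\le\mu_1/\alpha$. Let $\mathcal C(I)$ be the point of this manifold at which $\int_{-\infty}^\tau s\,d\tau=I$, for $0<I<\infty$. For flow 2 the roll state is a hyperbolic sink. It attracts the open quadrant, because $\dot s\le-s/2$. Let $J(s,r)=\int_0^\infty s\,d\tau$ along flow 2 from the point $(s,r)$. This function increases with $s$, decreases with $r$, and is at most $2s$. We shall see that successive events are governed by the bounded function
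\[
F(I)=(b/a)\,J(\mathcal C(I)).
\]
It is analytic, since the unstable manifold is analytic and flow 2 converges exponentially, also for nearby complex data.

To find a fixed point, let $X$ be the value of $s$ at $\mathcal C(I)$, and expand for small $X$ with $\zeta=r-1$. On the unstable manifold $\zeta\simeq-\beta_1s/(a+1)$ and $\int s^2\simeq X^2/(2a)$. Along flow 2, $\int s^2\simeq X^2/(2b)$ and $d(s\zeta)/d\tau\simeq-(b+1)s\zeta-\beta_2s^2$. Integrating $\dot s$ over each flow gives
\[
bJ-aI=X^2\left[\frac1{2a}\Big(\frac{\beta_1^2}{a+1}-\alpha\Big)
+\frac1{2b}\Big(\frac{\beta_2^2}{b+1}-\alpha\Big)
+\frac{\beta_1\beta_2}{(a+1)(b+1)}\right]+O(X^3).
\]
In the free cell $\beta_1^2>\alpha$, so the bracket is positive for small $a$, and we fix such an $a<b$. In the rigid cell the middle term equals $1/35$, so the bracket is positive for large $a$, and we fix such an $a$.

In both cases $F(I)-I$ is positive for small $I$ and negative for large $I$. It therefore has an isolated zero $I_*$ at which it changes from positive to negative. Write $(s_*,r_*)=\mathcal C(I_*)$. Take $I_1<I_*<I_2$ close to $I_*$, and let $Q$ be the rectangle with opposite corners $\mathcal C(I_1)$ and $\mathcal C(I_2)$. On $Q$, monotonicity gives $I_1<F(I_1)\le bJ/a\le F(I_2)<I_2$. Hence the map
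\begin{equation}
(s,r)\mapsto\mathcal C\big(bJ(s,r)/a\big)
\label{map}
\end{equation}
sends $Q$ into its interior.

We next show that the return map of Eqs.~(\ref{sys}) between upward zeros of $\xi$ converges to (\ref{map}) uniformly on $Q$. The argument is of the entry-exit type~\cite{hughes,entry}. Fix a small $\delta$. In the four stages below, $o(1)$ refers to $K\to\infty$ followed by $\delta\to0$.

(i) Start from $\xi=0$. While $s\ge\delta$ and $(s,r)$ is bounded, $\dot\xi\ge K\delta/2$, so $1-\phi\le e^{-K\delta\tau/2}$. By Gronwall's inequality $(s,r)$ follows flow 2 until $s$ falls to $\delta$, which takes a time bounded in $K$. At that moment $r=1+o(1)$ and $\xi=K[J+o(1)]$.

(ii) While $s\le\delta$, the variable $r$ remains $1+o(1)$, so that
\[
d\ln s/d\tau=a(1-\phi)-b\phi+o(1),\qquad\dot\xi=[K+O(1)]s-a-b+o(1).
\]
As long as $\xi\ge K^{1/2}$, $s$ decays at the rate $b+o(1)$ and adds only $O(K\delta)$ to $\xi$. Thus $\xi$ reaches $K^{1/2}$ after a time $K[J/(a+b)+o(1)]$, when $\ln s=-K[bJ/(a+b)+o(1)]$. With $s$ exponentially small, $\xi$ then falls monotonically to $-K^{1/2}$ in a time $O(K^{1/2})$.

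(iii) Now $s$ grows at the rate $a+o(1)$, and $\xi$ keeps falling at least until $s=K^{-2}$. This takes a time $K[bJ/(a(a+b))+o(1)]$, so $\xi$ reaches $-K[bJ/a+o(1)]$. In the further time $O(\ln K)$ needed to reach $s=\delta$, it changes by only $O(K\delta)$.

(iv) Place the time origin where $s$ regains $\delta$. Any limit of the trajectories as $K\to\infty$ is an orbit of flow 1 that stays near the saddle for all negative times, so it lies on the unstable manifold. From here on $\dot\xi\ge K\delta/2$ again, and $\int\phi\,d\tau=O(1/K\delta)$ up to the next zero of $\xi$. The trajectory therefore follows the unstable manifold while $\xi/K$ increases by $\int s\,d\tau$. It reaches $\xi=0$ at $\mathcal C(bJ/a)+o(1)$.

Both zeros of $\xi$ are transversal. For large $K$ the return map is therefore continuous and sends $Q$ into its interior. The return time is $T=K[J/a+o(1)]$, and $J/a\to I_*/b$ as $Q$ shrinks.

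In the free cell we must still admit the translates. The general planform is
\[
2\,\mathrm{Re}\{[A_1\cos mqx+A_2\cos(m-1)qx]\,e^{ily}\}+A_3f_3
\]
with complex $A_1$ and $A_2$. The states treated so far, and their translates, have $D\equiv\mathrm{Re}(A_1A_2^*)/\lambda=0$. Symmetry allows only the cubic terms $A_1|A_1|^2$, $A_1|A_2|^2$, $A_1^*A_2^2$, and $A_1A_3^2$ in $dA_1/dt$, with real coefficients, and likewise for $A_2$. The equations for $n_j$ thus change by $O(D^2)$, while
\[
\dot D=D\,[\tfrac12(a-b)+o(1)+O(s+|r-1|)].
\]
The last bound is uniform in $K$. Indeed, the only large terms are $-ilVA_2/2$ in $dA_1/dt$ and $-ilVA_1/2$ in $dA_2/dt$, with $V$ real, and these conserve $D$. By stages (i)--(iv), $\int(s+|r-1|)\,d\tau$ over one return is bounded. Since $a<b$ and $T\to\infty$, each return contracts $D$. Hence $Q\times[-D_0,D_0]$ is mapped into its interior for every sufficiently small $D_0$, and no symmetry need be imposed.

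We can now calculate the spectrum, first for $D=0$ and with $\omega$ in units of $\lambda$. Call the interval between successive downward zeros of $\xi$ a cycle. It contains one event, at the upward zero $\tau_e$, and $s+|r-1|$ is exponentially small near its ends. Adding the first two of Eqs.~(\ref{sys}) and differentiating gives
\begin{equation}
\ddot n=\dot\phi\,[\Delta(s,r)-\gamma s^2(1-2\phi)]+\rho(s,r,\phi),\qquad
\Delta=-s\,[\mu_1-\mu_2+2(\beta_2-\beta_1)r].
\label{ndd}
\end{equation}
Here $\rho$ is a polynomial with bounded coefficients that vanishes at $(s,r)=(0,1)$. Note that $\Delta_*\equiv\Delta(s_*,r_*)<0$. Stages (i)--(iv), at a fixed small $\delta$, bound $\int|\dot\phi|\,d\tau$ over a cycle uniformly in $K$. It follows that $\dot n$, $\ddot n$, $\rho$, and $\dot\rho$ have uniformly bounded $L^1$ norms over a cycle.

Let $\Sigma$ denote the first term of $\ddot n$ in Eq.~(\ref{ndd}). Two integrations by parts turn the windowed transform into
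\begin{equation}
-\omega^2\hat n(\tau_0,\omega)=\int h\,\Sigma\,e^{-i\omega\tau}d\tau
+\int[h\rho+2\dot h\dot n+\ddot h(n-\bar n)]\,e^{-i\omega\tau}d\tau ,
\label{parts}
\end{equation}
where $h=h(\tau-\tau_0)$. The total variation of the last bracket, including the jumps of $\ddot h$, is at most a constant times the integral of $|\dot n|+|\ddot n|+|\rho|+|\dot\rho|$ over the window. By one more integration by parts and Young's inequality, the second integral is $O(1/\omega)$ in $L^2(d\tau_0)$ over a cycle.

In stages (ii) and (iii), $\int|\Sigma|\,d\tau\to0$, because either $|\xi|\ge K^{1/2}$ or $s$ is exponentially small. In stages (iv) and (i), put $\vartheta=Ks_*(\tau-\tau_e)$. As $K\to\infty$ and $Q$ shrinks, $\xi\to\vartheta$ and $(s,r)\to(s_*,r_*)$ on bounded intervals of $\vartheta$. Moreover $d\phi/d\vartheta$ decays exponentially in $|\vartheta|$, uniformly in $K$. By dominated convergence,
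\[
\Sigma\,d\tau\to(\Delta_*\phi_0'-\gamma s_*^2\phi_0'')\,d\vartheta\quad\text{in }L^1,\qquad\phi_0=(1+e^{-\vartheta})^{-1}.
\]
The Fourier transform of $\phi_0'$ is $\pi u/\sinh\pi u$. With $u=\omega/(Ks_*)$, the first integral in Eq.~(\ref{parts}) is therefore
\[
h(\tau_e-\tau_0)\,e^{-i\omega\tau_e}\,(\Delta_*-i\gamma s_*^2u)\,\frac{\pi u}{\sinh\pi u},
\]
up to an error that tends to zero in $L^2(d\tau_0)$ uniformly in $\omega$. Every cycle thus obeys
\begin{equation}
\omega^2\Big(\int_{\rm cycle}|\hat n|^2d\tau_0\Big)^{1/2}=|\Delta_*|\,\Psi(u)^{1/2}+O(1/\omega)+o(1),
\label{cycle}
\end{equation}
with $\chi=\gamma s_*^2/\Delta_*$. For $u\le1$, $\Psi$ is bounded below independently of $M$. For $1\le u\le M$, it has a positive lower bound depending on $M$, and $1/\omega\to0$ as $K\to\infty$. Squaring and dividing by the cycle length gives Eq.~(\ref{main}) and its error bound. In the original units,
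\begin{equation}
S=\lambda\mathcal N\Delta_*,\qquad t_p=\frac{KI_*}{b\lambda},\qquad\Omega=\lambda Ks_*,\qquad\chi=\frac{\gamma s_*^2}{\Delta_*}.
\label{constants}
\end{equation}

It remains to restore the terms that were dropped. Given $M$ and $\eta$, first choose $Q$ small, and then $m$ large enough for the estimates above and for $Ks_*\ge M$. These choices are now frozen. Trajectories from $Q$ complete any fixed number of returns in bounded time, within a compact set on which all $n_j>0$, and the frequencies $\omega\le MKs_*$ are bounded. By continuous dependence, the strict trapping and Eq.~(\ref{cycle}) survive if $D_0$ and then $\lambda$ are small enough. Each cycle starts anew from the trapping set, so errors do not accumulate. The same argument allows small changes in all parameters, and $\epsilon=O(\lambda)$.

Brouwer's theorem gives a fixed point of the return map in $Q$, which is a periodic solution because the real amplitudes $A_j$ keep their signs. The trajectories through the interior of the trapping set fill an open subset of the center manifold. The leaves of the foliation over this subset form an open set of initial data. Their solutions stay small, hence smooth, and converge exponentially to trajectories already treated, so they have the same averaged spectra. This completes the proof.

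The patterns behind Eq.~(\ref{main}) are simple. The cell spends most of its time in the rolls $f_3$. Pattern 1 grows at their expense until the mean flow abruptly converts it into pattern 2, which carries almost the same heat but is damped. The rolls then recover. In the free cell, patterns 1 and 2 combine into two families of oblique rolls with envelopes $A_1\mp iA_2e^{-iqx}$, in terms of the real amplitudes. One envelope vanishes on the center line when $|A_1|=|A_2|$, so the event is a roll pinch-off. In the rigid cell it is a reorientation through a right angle. In both cells the width $\Omega/\lambda$ of the power-law range grows as $\sigma$ decreases, by Eqs.~(\ref{free}) and (\ref{rigid}). The free cell includes the helium value $\sigma=0.78$.

The result does not depend on using the volume-averaged flux. To leading order in $\lambda$, the horizontal means satisfy $\partial_z^2\bar\theta=\partial_z\overline{w\theta}$. The excess plate flux in the free cell, and the change in the temperature difference across the rigid cell, are therefore proportional to $N-1$ and have spectra of the same form.

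We have not proved Eq.~(\ref{main}) for a no-slip cylinder with isothermal plates, for pointlike dislocations, or for chaotic states. Our cells are tuned close to a triple point, and we have no estimate of the size of the parameter window. Within these cells, however, the $\nu^{-4}$ law is an asymptotically exact consequence of the deterministic equations, and it comes with two relations that can be tested in other geometries. The plateau of $\omega^4P$ equals the event rate times the squared slope jump. Beyond the crossover the spectrum falls as $\exp(-4\pi^2\nu/\Omega)$, where $\Omega/2$ is the amplitude growth rate of the instability that triggers the event. When $\chi\ne0$, as in the rigid cell, the powers of frequency cancel and this tail is a pure exponential.

\end{document}
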